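\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Determining sparse graphs with the Ihara zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Durfee and Martin conjectured that the Ihara zeta function determines almost all graphs of
minimum degree at least 2. We prove the corresponding statement for connected graphs with $n$
vertices and $n+r$ edges, uniformly for $1\le r\le n^{1/2-\eps}$. In particular, the zeta function
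determines the 2-core of the giant component of a slightly supercritical random graph. The main
tool is an approximate trace formula for the top coefficients of the reciprocal of the zeta function.

We also show that every graph of minimum degree at least 3 has a subdivision of polynomial size
which is determined by its zeta function. The original conjecture, which concerns dense graphs,
remains open.
\end{abstract}

\maketitle

\section{Introduction}

How much of a graph can be recovered from the lengths of its closed geodesics? For compact
hyperbolic surfaces, Wolpert \cite{Wol} showed that the length spectrum generically determines
the surface. For a graph $G$ the length spectrum is encoded in the Ihara zeta function $Z_G(t)$,
so it amounts to the nonzero spectrum of the non-backtracking matrix. Geodesics never visit a
vertex of degree less than 2, and it is therefore natural to restrict to \emph{md2} graphs, those
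of minimum degree at least 2.

Following computations of Setyadi and Storm \cite{SS} and of their own, Durfee and Martin \cite{DM}
conjectured that almost all md2 graphs are \emph{DZ}, i.e., determined by $Z_G$ among md2 graphs of
the same order. They made similar conjectures for several related invariants. These are analogues
of Haemers' conjecture that almost all graphs are determined by their adjacency spectrum
(see \cite{vDH}, \cite{KK}).

Recently Xiang \cite{Xia} proved that almost all graphs are determined by their spectrum together
with that of the complement. It follows that the strongest invariant of \cite{DM}, the pair of
Bartholdi zeta functions of a graph and its complement, determines almost all graphs. That proof
rests on a rational orthogonal matrix conjugating the two adjacency matrices, and an equality of
Ihara zeta functions does not supply one. For $Z_G$ itself, Chico, Mattman and Richards \cite{CMR}
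showed that it is a complete invariant of connected md2 graphs with one more edge than vertices.
We know of no earlier result showing that almost all connected md2 graphs with $n$ vertices and
$n+r$ edges are DZ for any fixed $r\ge2$.

Here we prove this for all $r\le n^{1/2-\eps}$. Let $H^\dagger$ denote the 2-core of $H$, its
largest md2 subgraph, so that $Z_H=Z_{H^\dagger}$. Call an md2 graph $G$ \emph{$Z$-rigid} if every
graph $H$ with $Z_H=Z_G$ has $H^\dagger\simeq G$. A $Z$-rigid graph is DZ. In fact it is determined
among all graphs of its order by $Z_G$, and hence also by the invariants (M2), (M3) and (M4) of
\cite{DM}. Our main result (Theorem \ref{thm:main}) is the following.

\begin{quote}
\emph{Fix $\eps>0$ and let $1\le r\le n^{1/2-\eps}$. All but a proportion $O(n^{-\eps/4})$ of the
labeled connected md2 graphs with $n$ vertices and $n+r$ edges are $Z$-rigid.}
\end{quote}

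As a consequence, the 2-core of the giant component of $G(n,p)$ is $Z$-rigid with high probability
when $n^{-1/3}\ll np-1\le n^{-1/4-\eps}$ (Corollary \ref{cor:giant}). For comparison, Van de Berg
and Van Werde \cite{VV} conjecture that this 2-core is determined by its adjacency spectrum when
$np>1$ stays bounded away from 1 and $p\le1/2$.

A typical graph in our range is a cubic multigraph with $k=3r$ edges, each replaced by a long
path. The closest earlier work is the theorem of Gutkin and Smilansky \cite{GS} (see also
\cite{KN}) that the Laplace spectrum of a simple metric graph with rationally independent edge
lengths determines the graph. We borrow their idea of detecting an edge by the walk which bounces
back and forth along it. Two things prevent a direct application. Geodesics do not bounce, and
our lengths are integers whose mean may be only a little larger than $k$, so they satisfy a great
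many linear relations. The proof has three steps.

\begin{enumerate}
\item[(S1)] Read from its top coefficient down, the polynomial $Z_G^{-1}$ gives a signed count
$b(j)$ of the closed walks of length $j$ in which bouncing is allowed.
\item[(S2)] Although enormously many walks may have length $j$, those with many steps cancel.
Up to a small error, uniformly in $j$, the number $b(j)$ comes from walks with boundedly many steps.
\item[(S3)] The relations among the lengths of these walks are sparse enough that two typical
graphs with the same numbers $b(j)$ are isomorphic.
\end{enumerate}

We stress what is not proved. Almost all graphs on $n$ vertices have about $n^2/4$ edges, so our
theorem is an analogue of the conjecture in \cite{DM} and does not imply it. Nor do we address the
further conjecture there that almost all graphs with a cospectral mate are determined by zeta
functions.

\medskip
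The paper is arranged as follows.

In Section \ref{sec:ihara}, we carry out (S1). As a first application, we show that every graph of
minimum degree at least 3 has a $Z$-rigid subdivision of polynomial size
(Proposition \ref{prop:band}).

In Section \ref{sec:random}, we study random subdivisions of cubic multigraphs and prove the trace
formula of (S2) (Proposition \ref{prop:trace}). The proof combines a resolvent estimate of
Combes--Thomas type \cite{CT} with a martingale argument.

Section \ref{sec:typical} contains (S3). In Section \ref{sec:enum}, we deduce the main theorem by
counting and discuss the exponent $1/2$.

\section{The Ihara zeta function}\label{sec:ihara}

Graphs are simple, while multigraphs may have loops and parallel edges. Every edge, including a
loop, has two orientations $a$ and $a^{-1}$. Two distinct edges are \emph{adjacent} if they have a
common vertex. A \emph{closed walk with $s$ steps} is a sequence $(a_1,\dots,a_s)$ of oriented edges
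in which $a_{i+1}$ starts where $a_i$ ends, with indices taken mod $s$. It \emph{backtracks} at $i$
if $a_{i+1}=a_i^{-1}$, and it is a \emph{closed geodesic} if it never backtracks. The Ihara zeta
function of a graph is $Z_G(t)=\prod_\gamma(1-t^{|\gamma|})^{-1}$, where $\gamma$ runs over the
primitive closed geodesics up to rotation and $|\gamma|$ is the number of steps.

Let $G$ be an md2 graph with $n$ vertices and $m$ edges. Suppressing the vertices of degree 2 gives
a multigraph $K$ with edge set $E$, in which each edge $e$ stands for a path of $\ell_e$ edges of
$G$. (A component which is a circuit becomes one vertex with a loop.) We call $X=(K,\ell)$ the
\emph{kernel} of $G$. It determines $G$, and $\sum\ell_e=m$.

Index rows and columns by the oriented edges of $K$. Let $\Pi$ be the matrix of $a\mapsto a^{-1}$,
and let $C$ have $(a,a')$-entry 1 if $a\ne a'$ start at the same vertex and 0 otherwise. Then
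$T=\Pi C$ is the non-backtracking matrix of $K$. For $x=(x_e)_{e\in E}$, let $\Lambda(x)$ be the
diagonal matrix with entry $x_e$ at both orientations of $e$, and write $t^\ell=(t^{\ell_e})_e$.
The determinant formula for edge zeta functions \cite[Thm 3]{ST} gives
\begin{equation}\label{eq:det}
Z_G(t)^{-1}=\det\bigl(I-T\Lambda(t^\ell)\bigr).
\end{equation}
The matrix $C$ has one block $J-I$ of size $d_v$ for each vertex $v$ of degree $d_v$, where $J$ is
the all-ones matrix. Hence $Z_G^{-1}$ has degree $2m$ and leading coefficient $\pm\prod_v(d_v-1)$.
We also use Hashimoto's theorem \cite{Has} that, for connected $G$, the pole of $Z_G$ at $t=1$ has
order $m-n+1$, except that the order is 2 for a circuit.

\begin{lem}\label{lem:class}
Let $G$ be a connected md2 graph of maximum degree $3$. If $H$ is md2 and $Z_H=Z_G$, then $H$ is
connected, has maximum degree $3$, and has the same order and size as $G$.
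\end{lem}

\begin{proof}
The degree of $Z_G^{-1}$ gives the size. Let $r\ge1$ and $r'$ be size minus order for $G$ and $H$.
We have $d-1\le2^{d-2}$ for $d\ge2$, with equality only for $d=2,3$. Comparing leading coefficients
therefore gives $r\le r'$, with equality only if $H$ has no degree above 3. Comparing poles at
$t=1$ gives $r+1\ge r'+c$, where $c$ is the number of components of $H$. So $r'=r$ and $c=1$.
\end{proof}

\subsection{Properties determined by the top coefficients}

Define the \emph{weight} of a closed walk in $K$ as a product with one factor for each passage
through a vertex $v$. The factor is $-(d_v-2)/(d_v-1)$ if the walk backtracks there, and
$1/(d_v-1)$ if it does not. For nonzero $N\in\Z_{\ge0}^E$, put $|N|=\sum N_e$, and let $c_N$ be
$1/|N|$ times the total weight of the closed walks which use each edge $e$ exactly $N_e$ times.
Thus $c_N=0$ unless $N$ has connected support. Set
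\[ b(j)=\sum_{N\cdot\ell=j}c_N . \]

\begin{lem}\label{lem:top}
The zeta function $Z_G$ determines $b(j)$ for all $j\ge1$.
\end{lem}

\begin{proof}
Let $F(x)=\det(I-T^{-1}\Lambda(x))$. By \eqref{eq:det}, $F(z^\ell)$ is the polynomial
$z^{2m}Z_G(1/z)^{-1}$ divided by its constant term. Now $T^{-1}=C^{-1}\Pi$, and the blocks of
$C^{-1}$ are $\frac1{d_v-1}J-I$, whose entries are the factors in the definition of the weight.
Expanding the logarithm in traces of powers gives
\begin{equation}\label{eq:Phi}
\Phi(x):=-\log F(x)=\sum_Nc_Nx^N .
\end{equation}
So $b(j)$ is the coefficient of $z^j$ in $-\log F(z^\ell)$.
\end{proof}

When $K$ is cubic, the two factors are $-1/2$ and $1/2$. We will need to know that enough of the
$c_N$ are nonzero. Call a finite set $S$ of edges \emph{rich} if the vectors $N$ supported in $S$
with $c_N\ne0$ do not lie in a finite union of proper subspaces of $\Q^S$. We identify an edge with
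its basis vector.

\begin{lem}\label{lem:coeff}
Let $K$ be a cubic multigraph.
\begin{enumerate}
\item If $e$ is a loop, then $c_e=1$. Otherwise $c_e=0$ and $c_{2e}=1/4$.
\item For distinct non-loop edges $e,f,g$, we have $c_{e+f+g}\ne0$ if and only if they form a
triangle.
\item Two adjacent edges form a rich set. If they are not parallel and neither is a loop, then
$c_N>0$ for every nonzero $N$ supported on them with even entries.
\item Let $e=uv$ be a non-loop edge. Suppose $f$ meets $e$ only at $u$, that $g$ meets $e$ only at
$v$, and that $f$ and $g$ are not adjacent. Then $\{e,f,g\}$ is rich.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (1) and (2) are immediate. In (4), consider a walk which arrives at $u$ along $e$, uses $f$
any number of times, and leaves along $e$. The generating function for the weights of these
excursions is
\[ \rho_f=-\frac1{2(1-x_f^2/4)}\quad\text{if $f$ is not a loop},\qquad
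   \rho_f=\frac{x_f-1}2\quad\text{if $f$ is a loop}. \]
(After one turn around a loop, the two ways of making another turn have opposite weights.) So the
terms of $\Phi$ which involve $x_e$ and no variables besides $x_e,x_f,x_g$ add up to
$\sum_{q\ge1}(x_e^2\rho_f\rho_g)^q/q$. Hence $c_N\ne0$ when $N\ne0$ has even entries and
$N_f,N_g\le N_e/2$. This proves (4).

Replacing $\rho_g$ by $-1/2$ proves (3) for edges which are not parallel. A closed walk on two
parallel edges has an even number of steps and changes edges an even number of times. It therefore
backtracks an even number of times, and its weight is positive. This gives the rest of (3).
\end{proof}

\subsection{A construction of rigid graphs}

If the lengths are large and nearly equal, the method of \cite{GS} can be applied directly to the
numbers $b(j)$. The following is not needed later, but it applies to every graph and shows the
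mechanism in its simplest form.

\begin{prop}\label{prop:band}
Let $K$ be any graph of minimum degree at least $3$ with $k$ edges, and let $L$ be a positive
integer. Replace the edges by paths whose lengths are independent uniformly random integers in
$[L,6L/5]$. The resulting graph is $Z$-rigid with probability at least $1-5(2k+1)^8/L$.
\end{prop}

\begin{proof}
With at least this probability, $y\cdot\ell\ne0$ for every nonzero $y\in\Z^E$ with
$\sum|y_e|\le8$. Assume this, and let $Y=(K',\ell')$ be the kernel of an md2 graph with the same
zeta function.

In any kernel, define the \emph{period} of an edge to be its length if it is a loop, and twice its
length otherwise. Let $\mu$ be the least period. Closed walks with at most two steps have
nonnegative weight and length at least $\mu$, and each period is the length of such a walk of
positive weight. All other closed walks have length at least $3\mu/2$. So $\mu$ is the least $j$
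with $b(j)\ne0$. Hence $\mu\ge2L$ in $Y$, and the lengths below $3L$ of closed walks of positive
weight in $Y$ are exactly the numbers $2\ell_e$.

Each $2\ell_e$ is a period of $Y$. Indeed, the only alternative is that it is the sum of the lengths
of two parallel edges. These have periods below $3L$, so their lengths are among the $\ell_f$, and
by our assumption both equal $\ell_e$. The $\ell_e$ are distinct and $Y$ has total length
$\sum\ell_e$. It follows that $Y$ has no loops and that its edges can be identified with those of
$K$ so that $\ell'=\ell$. It has no parallel edges, since $\ell_e+\ell_f\ne2\ell_g$ for $e\ne f$.

In both kernels, a closed walk of length below $5L$ has at most four steps, so its length
determines its vector $N$. For distinct edges, $c_{2e+2f}\ne0$ exactly when $e$ and $f$ are
adjacent, and $c_{e+f+g}\ne0$ exactly when $e,f,g$ form a triangle. So $K$ and $K'$ have the same
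adjacent pairs and triangles. In each, the vertices correspond to the maximal sets of pairwise
adjacent edges which are not triangles. Hence $Y\simeq(K,\ell)$.
\end{proof}

\section{Random subdivisions}\label{sec:random}

For the rest of the paper, fix $0<\eps<1/2$. Let $k$ be a positive multiple of 3 with
\[ k\le3m^{1/2-\eps}, \]
and let $m$ be large. Implied constants may depend on $\eps$ and other fixed parameters, but not on
$k$ or $m$. Let $\cX$ be the set of isomorphism classes of pairs $X=(K,\ell)$, where $K$ is a
connected cubic multigraph with $k$ edges and the $\ell_e$ are positive integers with sum $m$.

To choose a random $X\in\cX$, take $K$ from the pairing model on $2k/3$ vertices, conditioned to be
connected, and take $\ell$ uniformly among the $\binom{m-1}{k-1}$ possibilities. With automorphisms
acting on oriented edges, the pairing model gives $K$ a probability proportional to $1/|\Aut K|$.
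Hence
\begin{equation}\label{eq:mass}
\Pr(X)=\frac1{\Omega\,|\Aut X|},\qquad\text{where }\ \Omega=\sum_{X\in\cX}\frac1{|\Aut X|}.
\end{equation}
The cubic pairing model is connected with probability bounded away from 0, and its expected number
of cycles with at most three edges is bounded (see \cite{Wor}). We call such cycles \emph{short}.
A direct count shows that the expected number of $i$-element sets of loops is at most $3^i/i!$. So
for our random $K$ the expected number of short cycles is $O(1)$, and $\E\,4^{\nu}=O(1)$, where
$\nu$ is the number of loops.

\subsection{Relations among the lengths}

\begin{lem}\label{lem:rel}
The probability that $\ell$ satisfies $i$ given independent homogeneous linear equations is at most
$(k/(m-k))^i$.
\end{lem}

\begin{proof}
If there is a solution, the equations are independent of the linear form $\sum\ell_e$. Then some
$k-i-1$ of the lengths determine the others, so there are at most $\binom{m-1}{k-i-1}$ solutions.
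Now divide by $\binom{m-1}{k-1}$.
\end{proof}

Given a bound $B$, a \emph{patch} is a connected set of at most $B$ edges, and a \emph{relation} is
a vector $y\in\Z^E$ with $y\cdot\ell=0$ and all $|y_e|\le B$. Say $X$ is \emph{$B$-generic} if the
following hold.
\begin{enumerate}
\item[(G1)] For $1\le t\le B$, the relations supported in any union of $t$ patches span a space of
dimension less than $(1-\eps)t$.
\item[(G2)] No nonzero relation is supported in a union of two patches, one of which contains a
short cycle.
\end{enumerate}
In particular, no nonzero relation is supported in a single patch.

\begin{lem}\label{lem:generic}
For fixed $B$, a random $X$ is $B$-generic with probability $1-O(m^{-\eps/2})$.
\end{lem}

\begin{proof}
There are $O(k)$ patches, and $k/(m-k)\le m^{-1/2}$. By Lemma \ref{lem:rel}, (G1) fails for a given
$t$ with probability $O(k^tm^{-(1-\eps)t/2})=O(m^{-\eps t/2})$. The expected number of pairs of
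patches in (G2) is $O(k)$, so (G2) fails with probability $O(km^{-1/2})=O(m^{-\eps})$.
\end{proof}

The next lemma converts probabilities into numbers of isomorphism classes.

\begin{lem}\label{lem:aut}
A subset of $\cX$ of probability $\delta$ has $O\bigl((\sqrt\delta+m^{-2\eps})\,\Omega\bigr)$
elements.
\end{lem}

\begin{proof}
We claim that at most $O(k)^i$ permutations $\sigma$ of $E$ with $k-i$ cycles are induced by
automorphisms of $K$. Such a $\sigma$ moves a set $S$ of at most $2i$ edges. Once the image of an
edge is known, there are at most 4 choices for the image of an adjacent edge. If $S=E$, this leaves
at most $4^{2i}k$ possibilities. Otherwise it leaves at most $4^{2i}$ for each $S$, and we must count
the sets $S$.

Split $S$ into clusters by joining edges at distance at most 2 in the line graph. Each cluster
contains an edge $e$ adjacent to a fixed edge, and so also contains $\sigma(e)\ne e$. Thus there are
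at most $i$ clusters. They are connected sets in a graph of bounded degree with $k$ vertices, and
their total size is at most $2i$. So there are $O(k)^i$ choices for $S$, which proves the claim.

Let $A_X$ be the group of permutations of $E$ induced by $\Aut X$. By the claim and
Lemma \ref{lem:rel}, for every $K$ the mean of $|A_X|-1$ is at most
$\sum_{i\ge1}O(k^2/m)^i=O(m^{-2\eps})$. An automorphism fixing every edge can only reverse loops or
interchange the two ends of a triple edge, so $|\Aut X|\le2^{\nu+1}|A_X|$. By \eqref{eq:mass}, a set
$\mathcal A\subset\cX$ has
\[ \#\mathcal A/\Omega=\E\bigl(|\Aut X|\,1_{\mathcal A}\bigr)
   \le\E\bigl(2^{\nu+1}1_{\mathcal A}\bigr)+\E\bigl(2^{\nu+1}(|A_X|-1)\bigr). \]
Now apply the Cauchy--Schwarz inequality to the first term.
\end{proof}

\subsection{The contribution of one edge}

Let $K$ be cubic, and let $U$ be the $0$-$1$ matrix recording the initial vertex of each oriented
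edge. Then ${}^tUU=3I$ and $C^{-1}=\frac12U\,{}^tU-I$. Factoring $I+\Pi\Lambda$ out of
$I-C^{-1}\Pi\Lambda$ gives a version of the weighted Bass formula (cf.\ \cite{WF}):
\begin{equation}\label{eq:bass}
F(x)=\det\bigl(\tfrac12M(x)\bigr)\prod_e(1-x_e^2),\qquad
M(x)=2I-{}^tU\,\Pi\Lambda(I+\Pi\Lambda)^{-1}U .
\end{equation}
Explicitly, $M(x)-2I$ is a sum over the edges, where a non-loop edge and a loop contribute
respectively
\[ \frac1{1-x_e^2}\begin{bmatrix}x_e^2&-x_e\\-x_e&x_e^2\end{bmatrix}
   \qquad\text{and}\qquad-\frac{2x_e}{1+x_e} \]
at their ends. The matrix $\Pi\Lambda$ is normal with eigenvalues $\pm x_e$, and
$\mathrm{Re}\,\frac y{1+y}\le\frac12$ for $|y|\le1$, $y\ne-1$. So if $|x_e|\le1$ and $x_e^2\ne1$ for
all $e$, then
\begin{equation}\label{eq:positive}
\mathrm{Re}\,\langle M(x)\psi,\psi\rangle\ge\tfrac12\|\psi\|^2\quad\text{for all }\psi,
\qquad\text{and hence}\qquad\|M(x)^{-1}\|\le2 .
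\end{equation}
In particular $F$ has no zeros in the open unit polydisc, and $\Phi$ is analytic there.

Number the edges $1,\dots,k$, let $x^{(e)}=(x_1,\dots,x_e,0,\dots,0)$, and put
\[ P_e(x)=F(x^{(e)})/F(x^{(e-1)}),\qquad\Phi_e=-\log P_e . \]
Thus $\Phi_e$ consists of the terms of \eqref{eq:Phi} whose last edge is $e$. As a polynomial in
$x_e$, the function $P_e$ has degree at most 2 and no zeros in the open disc. So
$P_e=(1-\tau_1x_e)(1-\tau_2x_e)$ with $|\tau_1|,|\tau_2|\le1$, and on the polydisc
\begin{equation}\label{eq:bounds}
|\mathrm{Im}\,\Phi_e|<\pi,\qquad
\Phi_e=\sum_{q\ge1}h_{e,q}(x_1,\dots,x_{e-1})\,x_e^q\quad\text{with}\quad|h_{e,q}|\le2/q .
\end{equation}

Write $\|\cdot\|_p$ for the $L^p$ norm on the circle $|z|=1$, which is given total measure 1. For
$0<\rho\le1$, the function $\Phi_e(\rho z^\ell)$ is analytic in the disc, vanishes at 0, and has
imaginary part bounded by $\pi$. Hence it lies in the Hardy space $H^2$, and
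\begin{equation}\label{eq:H2}
\|\Phi_e(\rho z^\ell)\|_2\le\sqrt2\,\pi .
\end{equation}
Here $\rho z^\ell=(\rho z^{\ell_f})_f$, so a walk with $s$ steps is damped by $\rho^s$. We now show
that a slight damping has little effect, however large $K$ is.

\begin{lem}\label{lem:local}
For every $\eta>0$ there are $B$ and $\rho_0<1$ such that, for every $B$-generic $X$, every edge $e$
and every $\rho\in[\rho_0,1]$,
\[ \|\Phi_e(z^\ell)-\Phi_e(\rho z^\ell)\|_1\le\eta . \]
\end{lem}

\begin{proof}
We first show that for every $\xi>0$ there are $B$ and $\rho_0<1$ such that
\begin{equation}\label{eq:claim}
|P_e(z^\ell)-P_e(\rho z^\ell)|\le\xi\qquad\text{for all }\rho\in[\rho_0,1]
\end{equation}
holds for all $z$ on the circle outside a set of measure $\xi$.

Let $\Gamma$ be the block of $M(x^{(e-1)})^{-1}$ indexed by the ends of $e$. By \eqref{eq:bass},
\[ P_e=1-x_e^2+x_e^2(\mathrm{tr}\,\Gamma-\det\Gamma)-2x_e\Gamma_{uv}
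   \qquad\text{or}\qquad P_e=1-x_e^2-2x_e(1-x_e)\Gamma , \]
according as $e=uv$ is a non-loop edge or $e$ is a loop. The entries of $\Gamma$ are bounded by 2,
so it suffices to compare them at $x=z^\ell$ and $x=\rho z^\ell$.

Let $R$ be a large integer, and let $\mathcal N$ be the set of edges with an end within distance
$2R$ of $e$. Call an edge $f$ \emph{wild} if $|1-z^{2\ell_f}|\le1/32$, and \emph{tame} otherwise. We
discard three sets of $z$.

First, discard $z$ if some self-avoiding path of $2R$ edges starting at an end of $e$ has at least
$R$ wild edges. If the $z^{\ell_f}$ were independent and uniform, this would have probability at
most $3\cdot4^R\cdot4^R\cdot32^{-R}=3\cdot2^{-R}$. The condition defines a closed subset of the torus
indexed by $\mathcal N$, whose indicator function lies below a trigonometric polynomial of mean at
most $4\cdot2^{-R}$. For given $R$, only finitely many such polynomials are needed. If $B$ is large
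in terms of $R$, then by (G1) no nonzero frequency of the polynomial is orthogonal to $\ell$, so it
has the same mean along the curve $z^\ell$. Thus we have discarded a set of measure at most
$4\cdot2^{-R}$.

Second, discard $z$ if $|1-z^{2\ell_f}|<\delta$ for some $f\in\mathcal N$. This set has measure at
most $\delta\,\#\mathcal N$, and we take $\delta$ small in terms of $R$ and $\xi$. Third, discard the
finitely many $z$ for which some $z^{2\ell_f}$ equals 1.

For any remaining $z$, let $M$ and $M'$ be the values of $M(x^{(e-1)})$ at $z^\ell$ and
$\rho z^\ell$. Let $w(v)$ be the least number of tame edges on a path from an end of $e$ to $v$. Then
$w$ is constant across wild edges and changes by at most 1 across tame edges. A tame edge
contributes off-diagonal entries of modulus at most 32. So conjugating $M$ by the diagonal matrix
$\exp(w/400)$ changes it by a matrix of norm at most $96(\exp(1/400)-1)<1/4$. Let $\mathbf u$ be
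the unit vector at an end of $e$, and let $\psi=M^{-1}\mathbf u$. By \eqref{eq:positive},
\[ \|\exp(w/400)\,\psi\|\le4 . \]

Let $\psi_0$ agree with $\psi$ where $w<R$ and vanish elsewhere. The edges leaving the set
$\{w<R\}$ are tame, and $w\ge R-1$ at their ends. Hence
$\|M\psi_0-\mathbf u\|=O(\exp(-R/400))$, with an absolute constant. Since $z$ survived the first
discard, every edge meeting $\{w<R\}$ lies in $\mathcal N$. Since it survived the second,
$\|(M'-M)\psi_0\|\to0$ as $\rho\to1$, at a rate depending only on $\delta$. As
$\|M'^{-1}\|\le2$, the vector $M'^{-1}\mathbf u$ is as close to $\psi_0$ as we like once $R$ is large
and $\rho$ is near 1. But $\psi_0=M^{-1}\mathbf u$ at the ends of $e$. This proves
\eqref{eq:claim}.

Now let $A$ be large and take $\xi=\exp(-A)/A$. By \eqref{eq:H2}, outside a set of measure
$\xi+2\pi^2/A^2$ we have both \eqref{eq:claim} and $|P_e(z^\ell)|\ge\exp(-A)$. For such $z$, the
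ratio $P_e(\rho z^\ell)/P_e(z^\ell)$ stays within $1/A$ of 1 as $\rho$ decreases from 1 to $\rho_0$,
so $|\Phi_e(z^\ell)-\Phi_e(\rho z^\ell)|\le2/A$. By \eqref{eq:H2} and the Cauchy--Schwarz inequality,
the other $z$ contribute $O(1/A)$ to the $L^1$ norm.
\end{proof}

\subsection{An approximate trace formula}

Summing Lemma \ref{lem:local} over the edges would give an error of $k\eta$, which is useless. The
point of the next result is that the errors from different edges rarely fall on the same
coefficient.

\begin{prop}\label{prop:trace}
For every $\eta>0$ there are $\rho\in(1-\eta,1)$ and $s\ge1/\eta$ such that, with probability
$1-O(m^{-\eps/2})$,
\begin{equation}\label{eq:trace}
\Bigl|\,b(j)-\sum_{N\cdot\ell=j,\ |N|\le s}\rho^{|N|}c_N\Bigr|\le\eta
\qquad\text{for all }1\le j\le m^2 .
\end{equation}
\end{prop}

\begin{proof}
Put $\eta'=\eps\eta/6$. Take $B$ and $\rho\in(1-\eta,1)$ as in Lemma \ref{lem:local} for the error
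$\eta'/2$. Let $u_e(x)$ be $\Phi_e(x)$ minus the part of $\Phi_e(\rho x)$ of degree at most $s$. By
\eqref{eq:bounds}, the homogeneous parts of $\Phi_e$ are bounded by $2\pi$ on the polydisc, and those
of $h_{e,q}$ by $2/q$. So we may fix $s\ge1/\eta$ such that $\|u_e(z^\ell)\|_1\le\eta'$ whenever $X$
is $B$-generic. Moreover
\[ u_e=\sum_{q\ge1}u_{e,q}(x_1,\dots,x_{e-1})\,x_e^q\qquad\text{with}\quad|u_{e,q}|=O(1/q). \]
Let $d_e(j)$ be the coefficient of $z^j$ in $u_e(z^\ell)$. The difference in \eqref{eq:trace} is
$\sum_ed_e(j)$. Let $d_e'(j)$ equal $d_e(j)$ if $|d_e(j)|\le\eta'$, and 0 otherwise. If $X$ is
$B$-generic, then $d_e'(j)=d_e(j)$ for all $e$ and $j$. By Lemma \ref{lem:generic}, it suffices to
bound the probability that $|\sum_ed_e'(j)|>\eta$ for some $j\le m^2$.

Fix $K$ and $j\le m^2$, and put $L=m/k$. For the moment, let the $\ell_e$ be independent geometric
variables on $\{1,2,\dots\}$ with mean $L$. Condition on $\ell_1,\dots,\ell_{e-1}$. Writing
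$[z^i]$ for the coefficient of $z^i$, we have
\[ d_e(j)=\sum_{q\le j}\,[z^{j-q\ell_e}]\,u_{e,q}(z^\ell), \]
where the functions $u_{e,q}(z^\ell)$ are now fixed. Each value of $\ell_e$ has probability at most
$1/L$. By Parseval's identity, the $q$-th term therefore has mean square $O(1/(Lq^2))$. Its mean is
$[z^j]\,\phi(z^q)u_{e,q}(z^\ell)$, where
\[ \phi(z)=\E\,z^{\ell_e}=\frac z{1+(L-1)(1-z)},\qquad\|\phi\|_1=O\Bigl(\frac{\log L}L\Bigr). \]
Summing over $q$, with Minkowski's inequality for the second moment, we find that the conditional
moments satisfy
\[ |\E\,d_e(j)|\le V,\qquad\E\,d_e(j)^2\le V,\qquad\text{where }V=O\bigl((\log m)^2/L\bigr). \]
Consequently $|\E\,d_e'(j)|\le(1+1/\eta')V$.

Put $\theta=(\eps/\eta')\log m$, and note that $kV=O(m^{-2\eps}(\log m)^2)$. From
$\exp(y)\le1+y+y^2\exp|y|$ we get the conditional bound
\[ \E\exp(\pm\theta d_e'(j))\le1+\theta(1+1/\eta')V+\theta^2m^\eps V\le1+1/k . \]
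Multiplying these over $e$ and applying Markov's inequality,
\[ \Pr\Bigl(\Bigl|\sum_ed_e'(j)\Bigr|>\eta\Bigr)\le6\exp(-\theta\eta)=6m^{-6}. \]

Our original distribution is obtained by conditioning on $\sum\ell_e=m$. The probability of this
event is $k/m$ times the probability that a binomial variable with parameters $m$ and $k/m$ equals
its mode $k$, so it is at least $m^{-2}$. Summing over $j\le m^2$ gives the bound $6m^{-2}$.
\end{proof}

\section{Distinguishing typical graphs}\label{sec:typical}

For each integer $i\ge1$, fix $\rho_i$ and $s_i$ as in Proposition \ref{prop:trace} with $\eta=1/i$.
Call $X$ \emph{$B$-typical} if it is $B$-generic and satisfies \eqref{eq:trace} with
$(\eta,\rho,s)=(1/i,\rho_i,s_i)$ for every $i\le B$. For fixed $B$, this has probability
$1-O(m^{-\eps/2})$.

A typical $X$ may still have many edges of equal length, and walks in distant parts of $K$ may
cancel each other in $b(j)$. What saves us is that two distant parts can interfere along only one
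line of lengths, while by Lemma \ref{lem:coeff} each part is visible along whole planes.

\begin{thm}\label{thm:typical}
There is a $B$, depending only on $\eps$, with the following property. If $m\ge B$ and $X,Y\in\cX$
are $B$-typical and have the same numbers $b(j)$, then $X\simeq Y$.
\end{thm}

\begin{proof}
Suppose not, and choose a counterexample $(X_B,Y_B)$ for each $B$. To avoid a hierarchy of constants,
let $X$ and $Y$ be the ultraproducts of these along a nonprincipal ultrafilter. They are cubic
multigraphs, in general infinite and disconnected, whose edge lengths lie in the ultrapower of $\Q$.
We regard this ultrapower as a vector space over $\Q$. All walks and linear combinations below are
finite.

For a component $\Gamma$ of $X$ or $Y$, let $V_\Gamma$ be the span of its edge lengths. By (G1), the
linear relations among the edge lengths of $t$ distinct components of $X$ form a space of dimension
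less than $(1-\eps)t$. This and (G2) give the following, for $X$ and likewise for $Y$.
\begin{enumerate}
\item[(a)] The edge lengths of $\Gamma$ are a basis of $V_\Gamma$.
\item[(b)] For distinct components, $\dim(V_{\Gamma_1}\cap V_{\Gamma_2})\le1$.
\item[(c)] A finite-dimensional space $W$ meets only finitely many $V_\Gamma$ nontrivially. Indeed,
$t$ such components give at least $t-\dim W$ independent relations, so $\eps t<\dim W$.
\item[(d)] If $\Gamma$ contains a short cycle, then $V_\Gamma$ meets the span of every other
component of its graph trivially.
\end{enumerate}

Put $c_\Gamma(j)=c_N$ if $j=N\cdot\ell$ for a nonzero nonnegative integer vector $N$ supported in
$\Gamma$, and $c_\Gamma(j)=0$ otherwise. We claim that for every $j$,
\begin{equation}\label{eq:exact}
\sum_{\Gamma\subset X}c_\Gamma(j)=\sum_{\Gamma'\subset Y}c_{\Gamma'}(j).
\end{equation}
By (a) and (c), only finitely many vectors $N$ contribute. If any does, then $1\le j\le m^2$ in the
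ultrapower, since $m\to\infty$. By \eqref{eq:trace}, the two sides differ by at most $2/i$ after we
restrict to $|N|\le s_i$ and multiply $c_N$ by $\rho_i^{|N|}$. Letting $i\to\infty$ proves
\eqref{eq:exact}.

\medskip
\emph{Matching the components.} Fix a component $\Gamma$ of $X$. Say that a component $\Gamma'$ of
$Y$ \emph{captures} a set $S$ of at least two edges of $\Gamma$ if $V_{\Gamma'}$ contains their
lengths. By (b), at most one component does so. Every rich set $S$ of at least two edges is captured.
For otherwise, by (b) and (c), all components of $X$ and $Y$ other than $\Gamma$ meet the span of
the lengths in $S$ in a finite union of proper subspaces. There is a point $j$ of this span outside
that union with $c_\Gamma(j)\ne0$, and this contradicts \eqref{eq:exact}.

We also have a \emph{triangle rule}. Suppose $S_1,S_2,S_3$ are captured, and that there are distinct
edges $e_{12},e_{13},e_{23}$ with $e_{ij}\in S_i\cap S_j$. Then one component captures all three
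sets. If the three capturing components were distinct, the two expressions for the length of each
$e_{ij}$ would give three relations among them. These relations are independent because the three
lengths are, and this is impossible. If two of the components coincide, their span shares a plane
with that of the third, and (b) applies.

Define the \emph{star} of a vertex to be the set of its edges. By Lemma \ref{lem:coeff}(3) and the
triangle rule, every star in $\Gamma$ is captured. Let $e=uv$ be a non-loop edge. We claim that the
stars of $u$ and $v$ are captured by the same component. This is clear if they share two edges.
Otherwise choose edges $f$ at $u$ and $g$ at $v$, both different from $e$. If $f$ and $g$ meet at a
third vertex, apply the triangle rule to the three stars. If they do not, then $\{e,f,g\}$ is
captured by Lemma \ref{lem:coeff}(4), and it shares two edges with each star.

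As $\Gamma$ is connected, $V_\Gamma\subset V_{\Gamma'}$ for some $\Gamma'$. By symmetry and (b), we
obtain a bijection $\Gamma\mapsto\Gamma'$ between the components of $X$ and of $Y$ with
$V_\Gamma=V_{\Gamma'}$.

\medskip
\emph{Matching the edges.} Call $j\in V_\Gamma$ \emph{free} if it lies in the span of no other
component of $X$, or equivalently of $Y$. By \eqref{eq:exact}, $c_\Gamma(j)=c_{\Gamma'}(j)$ for free
$j$. In any plane of $V_\Gamma$, the points which are not free lie on finitely many lines. We now find
a bijection $e\mapsto e'$ between the edges of $\Gamma$ and $\Gamma'$ preserving lengths, loops,
adjacency and triangles. We use the fact that two bases which generate the same convex cone agree up
to order and positive scalars.

Suppose first that $\Gamma$ or $\Gamma'$ contains a short cycle. By (d) all nonzero points are free,
so $c_\Gamma=c_{\Gamma'}$. By Lemma \ref{lem:coeff}(1), the support of $c_\Gamma$ generates the same
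cone as the edge lengths of $\Gamma$. Hence there is a bijection of edges which preserves lengths up
to positive scalars. The first nonzero value of $c_\Gamma$ on the ray of $e$ is 1 at $\ell_e$ if $e$
is a loop, and $1/4$ at $2\ell_e$ otherwise. So the bijection preserves loops and lengths, and
therefore every $c_N$. By parts (2) and (3) of the same lemma, it preserves triangles and adjacency.

Now suppose that neither component contains a short cycle. Let $e,f$ be adjacent in $\Gamma$. For all
large integers $q$, the point $2q\ell_e+2\ell_f$ is free and $c_\Gamma$ is nonzero there. So it lies
in the cone generated by the edge lengths of $\Gamma'$, and letting $q\to\infty$ shows that $\ell_e$
does too. By symmetry, we again get a bijection preserving lengths up to positive scalars. The edges
$e'$ and $f'$ are adjacent, since $c_{\Gamma'}$ is nonzero at a positive combination of their
lengths. By Lemma \ref{lem:coeff}(3), the free points of their plane at which
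$c_\Gamma=c_{\Gamma'}$ is nonzero generate the group
\[ 2\Z\ell_e+2\Z\ell_f=2\Z\ell_{e'}+2\Z\ell_{f'} . \]
Hence $\ell_e=\ell_{e'}$. There are no loops or triangles to consider.

In both cases the bijection comes from an isomorphism $\Gamma\to\Gamma'$. This is clear if $\Gamma$
is a triple edge. Otherwise the vertices correspond bijectively to the loops, together with the
triples of pairwise adjacent non-loop edges which are not triangles.

\medskip
\emph{Returning to finite graphs.} We have shown that $X\simeq Y$. If $X$ is finite, then
$X_B\simeq Y_B$ for some $B$ by {\L}o\'s's theorem, a contradiction. Otherwise no component is a
triple edge. By (a) and (b), distinct vertices of $X$ then have distinct sets of lengths in their
stars, and parallel edges have distinct lengths. The same holds in $Y$. So the rule which matches
vertices having the same set of lengths defines an isomorphism. This is a first-order statement, so
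it holds for some pair $(X_B,Y_B)$, again a contradiction.
\end{proof}

\section{Enumeration and Conjectures}\label{sec:enum}

Theorem \ref{thm:typical} says nothing about a typical graph which has an atypical mate. However,
each atypical graph can be the mate of at most one typical graph, and Lemma \ref{lem:class} confines
all possible mates to a class in which few graphs are atypical.

\begin{thm}\label{thm:main}
Fix $0<\eps<1/2$, and let $1\le r\le n^{1/2-\eps}$. Among the connected md2 graphs on
$\{1,\dots,n\}$ with $n+r$ edges, the proportion which are not $Z$-rigid is $O(n^{-\eps/4})$, where
the constant depends only on $\eps$. The same bound holds among the isomorphism classes of those
graphs which have maximum degree $3$.
\end{thm}

\begin{proof}
Put $m=n+r$ and $k=3r$. The graphs of maximum degree 3 are those whose kernels lie in $\cX$. Take $B$
as in Theorem \ref{thm:typical}, and let $\mathcal A\subset\cX$ consist of the classes which are not
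$B$-typical. It has probability $O(m^{-\eps/2})$, so $\#\mathcal A=O(m^{-\eps/4}\Omega)$ by
Lemma \ref{lem:aut}.

Suppose a graph with kernel $X\in\cX\setminus\mathcal A$ is not $Z$-rigid. By Lemmas \ref{lem:class}
and \ref{lem:top}, there is another $Y\in\cX$ with the same numbers $b(j)$. By
Theorem \ref{thm:typical}, $Y$ lies in $\mathcal A$, and different $X$ give different $Y$. So at most
$2\,\#\mathcal A=O(m^{-\eps/4}\Omega)$ elements of $\cX$ are kernels of graphs which are not
$Z$-rigid. By \eqref{eq:mass}, they have total probability $O(m^{-\eps/4})$.

An element of $\cX$ is the kernel of a simple graph as soon as all its lengths are at least 3, which
has probability $1-O(k^2/m)$. So at least $\Omega/2$ elements of $\cX$ are such kernels, and the
statement about isomorphism classes follows. A graph has as many automorphisms as its kernel. Hence
\eqref{eq:mass}, conditioned on giving a simple graph, is the distribution of the kernel of a
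uniformly random labeled graph of maximum degree 3 in our family.

It remains to show that few labeled graphs in the family have a vertex $v$ of degree at least 4. This
is a standard kind of estimate (cf.\ \cite{Luc}), and a switching gives it. At most $2r$ vertices have
degree at least 3, and their degrees add up to at most $6r$. So at least $n-14r$ vertices $w$ are at
distance 3 or more from all of them. For each such $w$, choose an edge $vu$ which is not on some
shortest path from $v$ to $w$, and replace it by $wu$. This produces $n-14r$ or more distinct graphs
in the family. In each, $w$ has degree 3 and $v$ has degree at least 3, so a given graph arises in at
most $2r\cdot3\cdot2r$ ways. The proportion in question is thus at most
$12r^2/(n-14r)=O(n^{-2\eps})$.
\end{proof}

\begin{cor}\label{cor:giant}
Let $np=1+\theta$, where $\theta n^{1/3}\to\infty$ and $\theta\le n^{-1/4-\eps}$. With probability
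tending to $1$, the $2$-core of the largest component of $G(n,p)$ is $Z$-rigid.
\end{cor}

\begin{proof}
With probability tending to 1, this 2-core has $n'=(2+o(1))\theta^2n$ vertices and $n'+r$ edges, where
$r=(\frac23+o(1))\theta^3n$ (see \cite{Luc}, \cite{PW}). Then $r^2/n'\le n^{-4\eps}$, so
$r\le(n')^{1/2-\eps}$. Given its vertex set and its size, the 2-core is uniformly distributed among
connected md2 graphs, since exchanging one such graph for another does not change the probability of
the whole graph. Now apply Theorem \ref{thm:main}.
\end{proof}

We end with a heuristic remark on the exponent $1/2$. The walks with boundedly many steps give about
$k$ terms of constant size, spread over a range of about $m/k$ lengths. Once $k$ is much larger than
$\sqrt m$, a typical $b(j)$ in this range is a sum of many such terms, and its size no longer reveals
any one of them. So we expect that the exponent cannot be improved by this method. We see no reason
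for the conclusion itself to fail there. The natural next case, on the way to the conjecture of
\cite{DM}, is that of bounded average degree.

\begin{conj}
For each fixed $c>0$, almost all connected md2 graphs with $n$ vertices and $n+r$ edges are
$Z$-rigid, uniformly for $1\le r\le cn$.
\end{conj}

\end{document}
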